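\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=3.2cm,right=3.2cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\rm D}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\osc}{osc}

\title[Generic Morse property for the fractional $p$-Laplacian]{The fractional $p$-Laplacian energy\\ is generically a Morse function}
\author{Claude}
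\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 58E05, 35B30, 46E35}
\keywords{Fractional $p$-Laplacian, Morse theory, generic nondegeneracy, weighted fractional Sobolev spaces, local minimizers.}

\begin{document}

\begin{abstract}
We prove a theorem of Sard--Smale type for the Dirichlet problem $(-\Delta)^s_pu=f(x,u)+h$, for all $s\in(0,1)$ and $p>1$. For a dense set of data $h$, the solutions below any given bound are finitely many and nondegenerate, and their critical groups are determined by the Morse index. For $p\ge2$ and a fixed bound, this holds on an open dense set. The main point is that, for $p>2$, irregularity of $h$ removes the degeneracy of the equation: for an open dense set of $h\in C^\alpha$, $\alpha<sp/(p-2)$, the linearization at every bounded solution has compact resolvent and its form domain is the closure of the test functions. The exponent is optimal for this compactness when $sp<p-2$.
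\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
Throughout the paper $s\in(0,1)$, $p\in(1,\infty)$, and $\Omega\subset\R^N$ ($N\ge2$) is a bounded domain of class $C^{1,1}$. We are concerned with the set of all solutions of
\begin{equation}\label{bvp}
\begin{cases}
(-\Delta)^s_p\,u=f(x,u)+h(x)&\text{in }\Omega\\
u=0&\text{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}
We write
\[
J(t)=|t|^{p-2}t,\qquad \D u(x,y)=u(x)-u(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+sp}},
\]
and denote by $X$ the space of those $u\in W^{s,p}(\R^N)$ which vanish a.e.\ outside $\Omega$, normed by $\|u\|=\|\D u\|_{L^p(\mu)}$. The fractional $p$-Laplacian is the operator $A:X\to X^*$ given by
\[
\langle Au,v\rangle=\int_{\R^{2N}}J(\D u)\,\D v\,d\mu,
\]
and solutions are always meant in the corresponding weak sense. We fix a noninteger $\alpha>0$ with
\begin{equation}\label{alpha}
(p-2)\,\alpha<sp,
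\end{equation}
which is no restriction if $p\le2$. The datum $h$ ranges in the Banach space $C^\alpha(\Ob)$ of restrictions to $\Ob$ of functions in the H\"older space $C^{\lfloor\alpha\rfloor,\alpha-\lfloor\alpha\rfloor}(\R^N)$. On the reaction we assume:
\begin{itemize}
\item[{\bf (H)}] $f$ and $\partial_tf$ are continuous in $\Ob\times\R$. If $p>2$, the map $t\mapsto f(\cdot,t)$ is locally bounded with values in $C^{\alpha'}(\Ob)$, for some noninteger $\alpha'>\alpha$.
\end{itemize}
Any $f\in C^1(\R)$ is allowed. If moreover the growth is at most critical, that is,
\begin{equation}\label{gc}
|f(x,t)|\le C(1+|t|^{q-1}),\qquad p\le q<\infty,\quad q(N-sp)\le Np,
\end{equation}
then the solutions are the critical points of the functional $\Phi_h\in C^1(X)$,
\[
\Phi_h(u)=\frac{\|u\|^p}{p}-\int_\Omega\big(F(x,u)+hu\big)\,dx,\qquad F(x,t)=\int_0^tf(x,\tau)\,d\tau.
\]

For $p=2$, Iannizzotto, Mosconi \& Squassina \cite{IMS} proved a fractional version of the theorem of Brezis \& Nirenberg \cite{BN} on local minimizers, combined it with Morse theory to obtain multiple solutions, and asked which of their tools extend to $p\ne2$. The boundary estimates, the Hopf lemma and the theorem on minimizers are now available \cite{IMS1,DQ,IMS2,IMS3,IM}. So are interior gradient estimates for the homogeneous equation \cite{LOS} and, for $s>1/2-1/p$, the Pohozaev identity \cite{O}.

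The part of the semilinear theory which relies on the second derivative of the energy has not followed. When $p=2$ the Hessian is a Fredholm operator. As a consequence, nondegenerate solutions are isolated and persist under perturbations, their critical groups are read off the Morse index, and for generic data there are no other solutions (Smale \cite{Sm}, Marino \& Prodi \cite{MP}, Saut \& Temam \cite{ST}). These facts turn the Morse inequalities into a count of solutions. When $p>2$ the Hessian is not Fredholm from $X$ to $X^*$, and when $p<2$ the energy is not twice differentiable. Accordingly, Iannizzotto, Liu, Perera \& Squassina \cite{ILPS} compute critical groups by topological means, mainly at zero and at infinity.

More is known for local operators. Cingolani \& Vannella \cite{CV1,CV2} treated nondegenerate operators such as $\Delta_p+\Delta$, and Cingolani, Degiovanni \& Vannella \cite{CDV} obtained critical group estimates which include the singular range. For the pure $p$-Laplacian one linearizes in a weighted space depending on the solution. This was done for radial solutions by Aftalion \& Pacella \cite{AP}, and for positive reactions by Damascelli \& Sciunzi \cite{DS} and Cingolani, Degiovanni \& Sciunzi \cite{CDS}. In the latter works it is the sign of the reaction that keeps the solution from being flat. A nonlocal equation offers no such mechanism, since a function may be constant in a ball in which its fractional $p$-Laplacian is positive.

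Our purpose is to build the second order theory for \eqref{bvp}, with no condition on the sign or the symmetry of solutions. Functions in $L^2(\Omega)$ are extended by zero. For $u\in X\cap L^\infty(\Omega)$ we set
\[
Q_u(v)=(p-1)\int_{\R^{2N}}|\D u|^{p-2}(\D v)^2\,d\mu,\qquad W_u=\{v\in L^2(\Omega):\,Q_u(v)<\infty\},
\]
where, if $p<2$, we agree that $0^{p-2}=\infty$ and $\infty\cdot0=0$. By Fatou's lemma $W_u$ is a Hilbert space with squared norm $Q_u(v)+\|v\|_2^2$. The second variation is
\[
H_u(v)=Q_u(v)-\int_\Omega\partial_tf(x,u)\,v^2\,dx,\qquad v\in W_u.
\]
The {\em Morse index} $m(u)$ is the supremum of the dimensions of the subspaces on which $H_u$ is negative definite. The {\em nullity} $n(u)$ is the dimension of the kernel of the bilinear form $H_u(\cdot,\cdot)$, and $u$ is {\em nondegenerate} if $n(u)=0$. Our main result is the following.

\begin{thm}\label{main}
Let $s\in(0,1)$, $p>1$, and assume \eqref{alpha} and {\bf (H)}. There is a dense set $\cG\subset C^\alpha(\Ob)$ such that for all $h\in\cG$ and $R>0$:
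\begin{itemize}
\item[$(i)$] problem \eqref{bvp} has finitely many solutions with $\|u\|_\infty\le R$;
\item[$(ii)$] each of them is nondegenerate and has finite Morse index;
\item[$(iii)$] if \eqref{gc} holds, each of them is an isolated critical point of $\Phi_h$ in $X$, with critical groups $C_k(\Phi_h,u)\cong\delta_{k,m(u)}\Z$.
\end{itemize}
If $p\ge2$, then $\cG$ is residual, and for each fixed $R$ the assertions $(i)$--$(iii)$ hold on an open dense subset of $C^\alpha(\Ob)$.
\end{thm}

\noindent
For every $p>1$ the set $\cG$ is also large in the sense of measure, see \eqref{as}. Some data must be excluded. If $p>2$, $f(x,t)=t$ and $h=0$, then $Q_0=0$ and the trivial solution has infinite Morse index.

The degeneracy seen in this example is not confined to $u=0$. If $sp<p-2$ and $u$ is Lipschitz in a ball, then $|\D u|^{p-2}|x-y|^{-N-sp}$ is integrable there, and the linearized operator has order zero. So it is the smoothness of the solutions which destroys the Fredholm property, and we shall restore it by making them irregular. Let $p>2$, let $k_0$ be the least integer with $k_0\ge sp/(p-2)$, and let $\cP$ be the space of polynomials of degree at most $k_0$. We call $h\in C^\alpha(\Ob)$ {\em rough} if
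\begin{equation}\label{rough}
\liminf_{r\to0^+}\ \inf_{B_r(x)\subset\Omega}\ \inf_{\pi\in\cP}\ \frac{\|h-\pi\|_{L^\infty(B_r(x))}}{r^\alpha}>0.
\end{equation}

\begin{thm}\label{lin}
Let $p>2$, and assume \eqref{alpha} and {\bf (H)}. The rough functions form an open dense subset of $C^\alpha(\Ob)$. If $h$ is rough and $u$ is any bounded solution of \eqref{bvp}, then
\begin{itemize}
\item[$(i)$] the embedding $W_u\hookrightarrow L^2(\Omega)$ is compact;
\item[$(ii)$] $C^\infty_c(\Omega)$ is dense in $W_u$.
\end{itemize}
\end{thm}

\noindent
Assertion $(i)$ allows a reduction to finite dimension. Assertion $(ii)$ excludes a gap of the type found by Zhikov \cite{Z} for degenerate weights. It implies that the linearization depends continuously on the solution, so that the reduced energy is of class $C^2$. In this way we recover the implicit function theorem and the Gromoll--Meyer estimates at {\em every} rough datum (Theorem \ref{local}). The threshold in \eqref{alpha} is optimal for $(i)$, at least when $sp<p-2$: if $sp/(p-2)<\alpha<1$ and $f=0$, then $(i)$ fails for all $h\in C^\alpha(\Ob)$ (Proposition \ref{sharp}).

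Section \ref{s2} collects notation and the properties of rough functions. Theorem \ref{lin} and its optimality are proved in Section \ref{s3}, and Theorem \ref{main} in Section \ref{s4}. Section \ref{s5} deals with local minimizers and with the number of solutions, and Section \ref{s6} lists what is left open.

\section{Preliminary results}\label{s2}

\noindent
We put $\sigma=sp$ and $B_r=B_r(0)$. If $B$ is a ball or a cube, $tB$ is its concentric dilate by the factor $t$. The letters $c,C$ stand for positive constants which may vary. Since $\partial\Omega$ is Lipschitz, there are $r_0,c_0\in(0,1)$ such that for all $r\le r_0$
\begin{equation}\label{geom}
\begin{aligned}
&B_r(x)\cap\Omega\ \text{ contains a ball of radius }c_0r&&\text{if }x\in\Ob,\\
&|B_r(x)\setminus\Omega|\ge c_0r^N&&\text{if }x\notin\Omega.
\end{aligned}
\end{equation}
For $a,b\in\R$ we have $J(b)-J(a)=w(a,b)(b-a)$, where
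\begin{equation}\label{w}
w(a,b)=(p-1)\int_0^1|a+t(b-a)|^{p-2}\,dt\quad\text{is comparable to }(|a|+|b|)^{p-2},
\end{equation}
with constants depending only on $p$. Comparing a set $E$ of finite measure with a ball centered at $x$, one finds (see \cite[Lemma 6.1]{DPV})
\begin{equation}\label{ker}
\int_{\R^N\setminus E}\frac{dy}{|x-y|^{N+\sigma}}\ge c\,|E|^{-\sigma/N}\qquad\text{for all }x\in\R^N.
\end{equation}
The only regularity theorem we need is the following one, from \cite{IMS1}.

\begin{thm}\label{holder}
There are $\alpha_0\in(0,s]$ and $C>0$ such that, if $u\in X$ and $Au=g\in L^\infty(\Omega)$, then $\|u\|_{C^{\alpha_0}(\R^N)}\le C\|g\|_\infty^{1/(p-1)}$.
\end{thm}

\begin{lem}\label{comp}
If $u_j\in X$ and $(Au_j)$ is bounded in $L^\infty(\Omega)$, then a subsequence of $(u_j)$ converges uniformly and in $X$.
\end{lem}
\begin{proof}
By Theorem \ref{holder} and the identity $\|u_j\|^p=\langle Au_j,u_j\rangle$, a subsequence converges to some $u$ uniformly and weakly in $X$. Convexity gives $\|u_j\|^p-\|u\|^p\le p\langle Au_j,u_j-u\rangle\to0$, and $X$ is uniformly convex.
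\end{proof}

\noindent
The critical groups of a functional $\Psi$ at a critical point $u$ are the singular homology groups, with integer coefficients, of the pair $(S,S\setminus\{u\})$. Here $S$ is the intersection of $\{\Psi\le\Psi(u)\}$ with any neighborhood of $u$. We refer to \cite{Ch,MW} for their properties.

In the rest of this section $p>2$. The next proof is a familiar wavelet construction of irregular functions, compare Jaffard \cite{J}.

\begin{lem}\label{dense}
The rough functions form an open dense subset of $C^\alpha(\Ob)$, invariant under addition of functions in $C^{\alpha'}(\Ob)$, $\alpha'>\alpha$.
\end{lem}
\begin{proof}
By Taylor's formula, the left hand side of \eqref{rough} is a Lipschitz function of $h\in C^\alpha(\Ob)$ and is unaffected by addition of a $C^{\alpha'}$ function. It remains to prove density. Take a wavelet $\psi\in C_c^{k_0+1}(\R^N)$, orthogonal to $\cP$ and with $\|\psi\|_2=1$, such that the functions $\psi_{j,l}(x)=\psi(2^jx-l)$, $j\ge0$, $l\in\Z^N$, are mutually orthogonal. For any choice of signs, the sum $g=\sum_{j,l}\pm2^{-j\alpha}\psi_{j,l}$ belongs to $C^\alpha(\R^N)$, see \cite[Chapters 3 and 6]{Me}. Given $h_0\in C^\alpha(\R^N)$, choose the signs to be those of $\int h_0\psi_{j,l}\,dx$, and let $h=h_0+\eps g$ with $\eps>0$. Then
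\[
\Big|\int_{\R^N}(h-\pi)\psi_{j,l}\,dx\Big|\ge\eps\,2^{-j(\alpha+N)}\qquad\text{for all }\pi\in\cP.
\]
Every ball of radius $r\le1$ contains the support of some $\psi_{j,l}$ with $2^{-j}\ge cr$. Hence $h$ is rough.
\end{proof}

\noindent
We shall use roughness in the following form: on small balls, a weak norm of the right hand side controls its supremum, whatever polynomial is subtracted from it.

\begin{lem}\label{rev}
Let $h$ be rough and $R>0$. There are $r_1\in(0,r_0]$ and $C>0$ with the following property. For $x_0\in\Ob$, $r\le r_1$ and $|t|\le R$ set
\[
\Omega'=\frac{\Omega-x_0}{r},\qquad G(x)=\frac{h(x_0+rx)+f(x_0+rx,t)}{r^{\alpha}}.
\]
Let $B'\subset B_1\cap\Omega'$ be a ball of radius $c_0$, and let $|g|_*$ be the supremum of $\int g\psi\,dx$ over all $\psi\in C^1_c(B')$ with $\|\psi\|_{C^1}\le1$. Then
\[
1+\|G-\pi\|_{L^\infty(B_3\cap\Omega')}\le C\,|G-\pi|_*\qquad\text{for all }\pi\in\cP.
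\]
\end{lem}
\begin{proof}
After extending $h$ and $f(\cdot,t)$ to $\R^N$ and subtracting a Taylor polynomial, we may assume that $G$ belongs to a bounded equicontinuous family on $\overline B_3$, independent of $x_0,r,t$. By \eqref{rough} and {\bf (H)}, if $r_1$ is small the uniform distance on $B'$ from $G$ to $\cP$ is at least some $c>0$. Translating $B'$ to the origin, we see that the restrictions of the functions $G$ lie in a fixed compact subset of $C(\overline B_{c_0})$ disjoint from $\cP$. Now $|\cdot|_*$ is a continuous norm on this space, and $\cP$ has finite dimension. Therefore $|G-\pi|_*\ge c$ for all $\pi\in\cP$. Finally, by equivalence of norms on $\cP$,
\[
\|G-\pi\|_{L^\infty(B_3)}\le C+C|\pi|_*\le C+C|G-\pi|_*.\qedhere
\]
\end{proof}

\section{The linearized operator}\label{s3}

\noindent
In this section $p>2$. Until Theorem \ref{lin} is proved, $h$ is rough and $u$ is a bounded solution of \eqref{bvp}, hence a continuous function on $\R^N$. By \eqref{alpha} we can fix $\gamma$ slightly smaller than $\sigma/(p-2)$, in such a way that
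\begin{equation}\label{exp}
\nu:=\sigma-(p-2)\gamma\in(0,1),\qquad \kappa:=(p-1)\gamma-\sigma=\gamma-\nu\in(\alpha,k_0).
\end{equation}
We write $\omega(x,r)$ for the oscillation of $u$ on $\overline B_r(x)$. Constants may depend on $u$, $f$, $h$ and $\gamma$, but not on the parameter $\Lambda$ below, nor on the balls under consideration.

\begin{lem}\label{key}
Let $\Lambda\ge1$, $x_0\in\Ob$ and $r\le r_1$, and suppose that
\begin{equation}\label{ctrl}
\omega(x_0,\rho)\le\Lambda\rho^\gamma\qquad\text{for all }\rho\ge r.
\end{equation}
Then:
\begin{itemize}
\item[$(i)$] $r^{\kappa-\alpha}\ge c\,\Lambda^{1-p}$;
\item[$(ii)$] $\displaystyle\int_{B_{2r}(x_0)\times B_{2r}(x_0)}|\D u|^p\,d\mu\le C(\Lambda r^\gamma)^pr^{N-\sigma}$;
\item[$(iii)$] if $\omega(x_0,r)=\Lambda r^\gamma$, there are sets $E_\pm\subset B_{2r}(x_0)$ such that
\[
|E_\pm|\ge cr^N,\qquad\inf_{E_+}u-\sup_{E_-}u\ge\Lambda r^\gamma/3.
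\]
\end{itemize}
\end{lem}
\begin{proof}
Let $t=u(x_0)$ if $B_{4r}(x_0)\subset\Omega$, and $t=0$ otherwise. In both cases $u$ takes the value $t$ in $B_{4r}(x_0)$. Thus the bounded function
\[
z(x)=\frac{u(x_0+rx)-t}{\Lambda r^\gamma}\qquad\text{satisfies}\qquad|z(x)|\le\max\{4,|x|\}^\gamma.
\]
We use the notation of Lemma \ref{rev}, with $R\ge\|u\|_\infty$. Note that $z=0$ in $B_4\setminus\Omega'$. Scaling the equation, we obtain
\begin{equation}\label{reg}
\int_{B_4\times B_4}J(\D z)\,\D\phi\,d\mu=\int S\phi\,dx
\end{equation}
for every $\phi\in W^{s,p}(\R^N)$ vanishing outside $B_3\cap\Omega'$, where $S\in L^\infty(B_3\cap\Omega')$ is given by
\[
S(x)=\Lambda^{1-p}r^{-\kappa}\big(f(\cdot,u)+h\big)(x_0+rx)-2\int_{\R^N\setminus B_4}\frac{J(z(x)-z(y))}{|x-y|^{N+\sigma}}\,dy.
\]

We first identify $S$ up to errors bounded by $C$. Replacing $f(\cdot,u)$ with $f(\cdot,t)$ costs at most $C\Lambda^{2-p}r^{\nu}\le C$. In the integral we may replace $J(z(x)-z(y))$ with $-J(z(y))$, because the difference is at most $C|y|^{(p-2)\gamma}$ and $(p-2)\gamma<\sigma$. We may then replace the kernel with its Taylor polynomial of degree $k_0$ at $x=0$. Indeed, the remainder is at most $C|y|^{-N-\sigma-k_0-1}$ for $|x|\le3$, $|y|\ge4$, while $|J(z(y))|\le|y|^{\sigma+\kappa}$ and $\kappa<k_0+1$. The coefficients of the resulting polynomial are finite since $z$ is bounded. Hence there is $\pi\in\cP$ such that
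\[
|S-(\eps G-\pi)|\le C\ \text{ in }B_3\cap\Omega',\qquad\text{where }\eps=\Lambda^{1-p}r^{\alpha-\kappa}.
\]
We have no bound on $\pi$, but none is needed in Lemma \ref{rev}, which gives
\begin{equation}\label{S1}
\eps+\|S\|_\infty\le C(1+|S|_*).
\end{equation}

Let $\eta\in C_c^\infty(B_3)$, $0\le\eta\le1$, $\eta=1$ in $B_2$. By Young's inequality, in $B_4\times B_4$ we have
\[
J(\D z)\,\D(\eta^pz)\ge\tfrac12\max\{\eta(x),\eta(y)\}^p|\D z|^p-C|\D\eta|^p.
\]
So \eqref{reg} with $\phi=\eta^pz$ yields
\[
\mathcal E:=\int_{B_2\times B_2}|\D z|^p\,d\mu\le C(1+\|S\|_\infty).
\]
Next take $\phi\in C^1_c(B')$ in \eqref{reg}. We use H\"older's inequality on $B_2\times B_2$, and we note that $|x-y|\ge1$ for the other pairs with $\D\phi\ne0$. This gives $|S|_*\le C(1+\mathcal E^{1-1/p})$. Inserting the last two bounds in \eqref{S1} and absorbing, we arrive at
\begin{equation}\label{S2}
\eps+\|S\|_\infty+\mathcal E\le C,
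\end{equation}
which contains $(i)$ and $(ii)$.

For $(iii)$ we use a weak form of the barrier argument of Silvestre \cite{Si}. Let $\overline z$ and $\underline z=\overline z-1$ be the maximum and the minimum of $z$ on $\overline B_1$. It suffices to bound from below the measure of $E=B_2\cap\{z>\overline z-1/3\}$, since the same argument applies to $B_2\cap\{z<\underline z+1/3\}$. Fix a smooth $\chi\ge0$ with $\chi=0$ in $B_1$ and $\chi=2\cdot4^\gamma+1$ outside $B_{3/2}$, and set
\[
b=\overline z-\tfrac16+\chi,\qquad\phi=(z-b)_+{\bf 1}_{B_4}.
\]
Then $\phi$ is continuous, is not identically zero, and vanishes outside $B_{3/2}$. If $\phi>0$ at some point outside $\Omega'$, then $0>\overline z-1/6$. In this case $E\supset B_2\setminus\Omega'$ and \eqref{geom} gives $|E|\ge c$.

Otherwise $\phi$ is admissible in \eqref{reg}. Since $p>2$, we have
\[
|J(b(x)-b(x+y))+J(b(x)-b(x-y))|\le C|y|^p.
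\]
Therefore the integrals of $J(\D b)|x-y|^{-N-\sigma}$ over $y\in B_4\setminus B_\rho(x)$ are bounded uniformly in $x\in B_{3/2}$ and $\rho\in(0,1)$. Together with \eqref{S2}, this implies
\[
\int_{B_4\times B_4}\big(J(\D z)-J(\D b)\big)\,\D\phi\,d\mu\le C\int\phi\,dx.
\]
The integrand on the left is nonnegative. If $\phi(x)>0$ and $y\in B_2\setminus E$, then $\phi(y)=0$ and $\D z-\D b\ge1/6$, so the integrand is at least $c\,\phi(x)$. By \eqref{ker} the left hand side is at least $(c|E|^{-\sigma/N}-C)\int\phi\,dx$, and again $|E|\ge c$.
\end{proof}

\noindent
We now cover $\Ob$ with balls to which $(iii)$ applies, and we average over them. Neighboring balls may have very different radii, so the partition of unity has to give priority to the larger ones.

\begin{prop}\label{proj}
For every large $\Lambda$ there are $\eps_\Lambda>0$ and a bounded linear operator $\Pi_\Lambda$ of finite rank on $L^2(\Omega)$, with range in $C^\infty_c(\Omega)$, such that for all $v\in L^2(\Omega)$
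\begin{align}
\|v-\Pi_\Lambda v\|_2^2&\le C\Lambda^{2-p}\,Q_{u'}(v)\qquad\text{whenever }\|u'-u\|_\infty\le\eps_\Lambda,\label{pa}\\
Q_u(\Pi_\Lambda v)&\le C\,Q_u(v).\label{pb}
\end{align}
\end{prop}
\begin{proof}
{\em Step 1: the covering.} For $x\in\Ob$ let
\[
r(x)=\sup\{\rho>0:\ \omega(x,\rho)\ge\Lambda\rho^\gamma\}.
\]
The set on the right is nonempty, since otherwise Lemma \ref{key}$(i)$ would hold for arbitrarily small $r$. For large $\Lambda$ we have $r(x)\le(2\|u\|_\infty/\Lambda)^{1/\gamma}\le r_1$. By continuity, \eqref{ctrl} holds at $x$ with $r=r(x)$, with equality for $\rho=r(x)$.

By compactness and Vitali's lemma, $\Ob$ is covered by finitely many balls $\mathsf B_i=B_{r_i}(x_i)$, $r_i=r(x_i)$, such that the balls $\frac13\mathsf B_i$ are disjoint. We number them so that $r_i$ is nonincreasing. Disjointness gives
\begin{equation}\label{count}
\#\{i:\ x\in6\mathsf B_i,\ \rho\le r_i\le2\rho\}\le C\qquad\text{for all }x\in\R^N,\ \rho>0.
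\end{equation}
Choose $\eta_i\in C_c^\infty(3\mathsf B_i)$ with $0\le\eta_i\le1$, $\eta_i=1$ in $2\mathsf B_i$ and $|\nabla\eta_i|\le2/r_i$, and set
\[
\phi_i=\eta_i\prod_{j<i}(1-\eta_j).
\]
Then $\sum_i\phi_i\le1$ everywhere. In $2\mathsf B_j$ we have $\sum_{i\le j}\phi_i=1$, and $\phi_i=0$ for $i>j$. Since only radii $r_j\ge r_i$ enter the definition of $\phi_i$, summing a geometric series by means of \eqref{count} we get $|\nabla\phi_i|\le C/r_i$.

Let $v_i$ be the mean of $v$ on $6\mathsf B_i$ if $3\mathsf B_i\subset\Omega$, and let $v_i=0$ otherwise. We define
\[
\Pi_\Lambda v=\sum_iv_i\phi_i,\qquad e_i=|v-v_i|\,{\bf 1}_{6\mathsf B_i},\qquad\omega_i=\Lambda r_i^\gamma,\qquad\eps_\Lambda=\min_i\frac{\omega_i}{12}.
\]

{\em Step 2: proof of \eqref{pa}.} Fix $i$. Let $E_\pm\subset2\mathsf B_i$ be given by Lemma \ref{key}$(iii)$, and let $a_\pm$ be the means of $v$ on $E_\pm$. We have $\inf_{E_+}u'-\sup_{E_-}u'\ge\omega_i/6$. So, for each $x$, the inequality $|\D u'(x,y)|\ge\omega_i/12$ holds either for all $y\in E_+$ or for all $y\in E_-$. By Jensen's inequality,
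\[
\int_{6\mathsf B_i}\min_\pm|v-a_\pm|^2\,dx+r_i^N|a_+-a_-|^2\le\frac{C}{\omega_i^{p-2}r_i^N}\int_{6\mathsf B_i\times6\mathsf B_i}|\D u'|^{p-2}(\D v)^2\,dx\,dy.
\]
The left hand side controls $\int_{6\mathsf B_i}|v-a_+|^2\,dx$, and hence $\int e_i^2\,dx$. (If $3\mathsf B_i\not\subset\Omega$, we use here that $v=0$ on a fixed proportion of $6\mathsf B_i$, by \eqref{geom}.) Now multiply by $\omega_i^{p-2}r_i^{-\sigma}=\Lambda^{p-2}r_i^{-\nu}$ and add over $i$. By \eqref{count}, the sum of $r_i^{-N-\sigma}$ over the indices with $x,y\in6\mathsf B_i$ is at most $C|x-y|^{-N-\sigma}$. Therefore
\begin{equation}\label{sum}
\Lambda^{p-2}\sum_ir_i^{-\nu}\int_{\R^N}e_i^2\,dx\le C\,Q_{u'}(v).
\end{equation}
In the whole of $\R^N$ we have
\begin{equation}\label{gi}
\Pi_\Lambda v-v=\sum_ig_i,\qquad g_i=\phi_i\,(v_i-v).
\end{equation}
Thus $|\Pi_\Lambda v-v|^2\le\sum_ie_i^2$, and \eqref{pa} follows since $r_i\le1$.

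{\em Step 3: proof of \eqref{pb}.} Set
\[
\Gamma(x,\rho)=\sum_i\min\Big\{1,\frac{\rho}{r_i}\Big\}\,e_i(x),\qquad I=\Lambda^{p-2}\int_{\R^N}\int_0^\infty\Gamma(x,\rho)^2\,\frac{d\rho}{\rho^{1+\nu}}\,dx.
\]
Let $\tau_i(\rho)=\min\{\rho/r_i,r_i/\rho\}^{\nu/2}$. As $\nu<1$, we have $\rho^{-\nu/2}\Gamma\le\sum_i\tau_i\,r_i^{-\nu/2}e_i$. By \eqref{count} the sum of the $\tau_i(\rho)$ over the indices with $x\in6\mathsf B_i$ is bounded, and $\int_0^\infty\tau_i\,d\rho/\rho=4/\nu$. So the Cauchy--Schwarz inequality and \eqref{sum} give
\[
I\le C\,Q_u(v).
\]
It remains to show that $Q_u(\Pi_\Lambda v)\le C\,Q_u(v)+CI$. We split the pairs $(x,y)$ into two classes.

Consider first the pairs in $2\mathsf B_j\times2\mathsf B_j$ for some $j$. In $2\mathsf B_j$ we have $\Pi_\Lambda v=v_j+\sum_{i\le j}(v_i-v_j)\phi_i$. If $i\le j$ and $3\mathsf B_i$ meets $2\mathsf B_j$, then $\mathsf B_j\subset6\mathsf B_i$, so that $|v_i-v_j|\le e_i(\xi)+e_j(\xi)$ for all $\xi\in\mathsf B_j$. The sum of $r_j/r_i$ over these $i$ is bounded, by \eqref{count}. Hence the Lipschitz constant $L_j$ of $\Pi_\Lambda v$ in $2\mathsf B_j$ satisfies
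\[
r_jL_j\le C\,\Gamma(\xi,r_j)\qquad\text{for all }\xi\in\mathsf B_j.
\]
From H\"older's inequality and Lemma \ref{key}$(ii)$ we obtain
\[
\int_{2\mathsf B_j\times2\mathsf B_j}|\D u|^{p-2}(\D\Pi_\Lambda v)^2\,d\mu\le CL_j^2\,\omega_j^{p-2}r_j^{N+2-\sigma}\le C\Lambda^{p-2}r_j^{-\nu}\int_{\mathsf B_j}\Gamma(\xi,r_j)^2\,d\xi.
\]
Since $\Gamma$ is nondecreasing in $\rho$, we have $r_j^{-\nu}\Gamma(\xi,r_j)^2\le C\int_{r_j}^{2r_j}\Gamma(\xi,\rho)^2\rho^{-1-\nu}\,d\rho$. By \eqref{count}, the sum over $j$ is at most $CI$.

Consider now any other pair, and let $d=|x-y|$. If both points are outside $\Omega$ it does not contribute. So, by symmetry, we may assume $x\in\mathsf B_j$ and $y\notin2\mathsf B_j$ for some $j$. Then $d\ge r_j$, and
\begin{equation}\label{far}
|\D u(x,y)|\le\omega(x_j,2d)\le\Lambda(2d)^\gamma.
\end{equation}
If $r_i<d$ we use the bound $|\D g_i|\le e_i(x)+e_i(y)$. If $r_i\ge d$ we write
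\[
\D g_i=(v_i-v(x))\,\D\phi_i-\phi_i(y)\,\D v,
\]
and the first term is bounded by $Ce_i(x)\,d/r_i$, because $\D\phi_i\ne0$ forces $x\in4\mathsf B_i$. By \eqref{gi},
\[
|\D\Pi_\Lambda v|\le2|\D v|+C\,\Gamma(x,d)+C\,\Gamma(y,d).
\]
By \eqref{far} we have $|\D u|^{p-2}d^{-N-\sigma}\le C\Lambda^{p-2}d^{-N-\nu}$. So these pairs contribute at most $C\,Q_u(v)+CI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
The first assertion is Lemma \ref{dense}. By \eqref{pa}, the embedding $W_u\hookrightarrow L^2(\Omega)$ is a norm limit of operators of finite rank, which proves $(i)$. Let $v\in W_u$. By \eqref{pa} and \eqref{pb}, $\Pi_\Lambda v$ converges to $v$ weakly in $W_u$ as $\Lambda\to\infty$. A weakly dense subspace is dense, and $(ii)$ follows.
\end{proof}

\noindent
Above the threshold \eqref{alpha} the situation is reversed. To see this we combine local translations, in the spirit of Savar\'e \cite{Sa}, with an iteration of the type used by Brasco \& Lindgren \cite{BL}.

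\begin{prop}\label{sharp}
Let $p>2$ and $sp/(p-2)<\alpha<1$. If $h\in C^\alpha(\Ob)$ and $u\in X$ solves $Au=h$, then the embedding $W_u\hookrightarrow L^2(\Omega)$ is not compact.
\end{prop}
\begin{proof}
Here $f=0$. Let $\eta\in C^\infty_c(\Omega)$. For small $z\in\R^N$ let $T_z$ be the time one flow of the vector field $\eta z$, and set $u_z=u\circ T_z$. A change of variables gives $\|u_z\|^p=\int|\D u|^pK_z\,d\mu$, where $K_0=1$ and the second derivatives of $K_z(x,y)$ with respect to $z$ are uniformly bounded. Since $T_{-z}=T_z^{-1}$, we also have
\[
\int_\Omega h\,(u_z+u_{-z}-2u)\,dx=\int_\Omega\big(h-(h\circ T_z)\det\nabla T_z\big)(u_z-u)\,dx.
\]
As $p>2$, the inequality $\Phi_h(v)-\Phi_h(u)\ge c\|v-u\|^p$ holds for all $v\in X$. Adding its instances for $v=u_{\pm z}$, we find
\[
\|u_z-u\|^p\le C|z|^2+C|z|^\alpha\|u_z-u\|_1.
\]

Suppose that $u\in W^{\tau,p}_{\rm loc}(\Omega)$ for some $\tau\in[s,1)$. Comparing $u(x)$ and $u_z(x)$ with the mean of $u$ on $B_{|z|}(x)$, we get $\|u_z-u\|_1\le C|z|^\tau$. Hence $\|u_z-u\|\le C|z|^{(\alpha+\tau)/p}$. Choose $\eta=1$ near a given compact subset of $\Omega$, and recall that $\|g(\cdot+z)-g\|_p\le C|z|^s\|g\|$ for $g\in X$. We see that the second differences of $u$ are $O(|z|^{s+(\alpha+\tau)/p})$ in $L^p_{\rm loc}(\Omega)$. Therefore $u\in W^{\tau',p}_{\rm loc}(\Omega)$ for all $\tau'<\min\{1,s+(\alpha+\tau)/p\}$.

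Iterating from $\tau=s$, we reach every $\tau<\min\{1,(\sigma+\alpha)/(p-1)\}$, and in particular some $\tau>\sigma/(p-2)$. By H\"older's inequality and the boundedness of $u$, the function
\[
a(x)=\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}}{|x-y|^{N+\sigma}}\,dy
\]
is locally integrable in $\Omega$. So it is bounded on some set $E\subset\Omega$ of positive measure. Since $Q_u(v)\le4(p-1)\int av^2\,dx$, the norms of $W_u$ and $L^2(\Omega)$ are equivalent on the infinite dimensional space $L^2(E)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\noindent
We return to arbitrary $p>1$ and to assumption \eqref{alpha}. Let $\cR$ be the set of rough functions if $p>2$, and let $\cR=C^\alpha(\Ob)$ if $p\le2$. We shall reduce the problem to finite dimension, in the spirit of Amann \& Zehnder \cite{AZ}. As no convexity is available for $p>2$, we rely instead on monotonicity along the rays issuing from a solution.

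For each dyadic cube $K$ of side $r\le r_0$ which meets $\Omega$, we use \eqref{geom} to choose
\[
\eta_K\in C_c^\infty(\Omega\cap3K),\qquad0\le\eta_K\le Cr^{-N},\qquad\int\eta_K\,dx=1.
\]
By Lebesgue's differentiation theorem, the span of these functions is dense in $L^2(\Omega)$. Let $(\zeta_j)$ be an algebraic basis of this span with $\|\zeta_j\|_{C^j}\le2^{-j}$, and let $Y_n={\rm span}\{\zeta_1,\dots,\zeta_n\}$, with the scalar product of $L^2(\Omega)$. The orthogonal projection onto $Y_n$ extends continuously to $L^1(\Omega)$. We also set $\theta(t)=\min\{t^2,|t|\}$.

In the next two statements we assume that {\em $f$ and $\partial_tf$ are bounded}, and we fix $h_0\in\cR$.

\begin{lem}\label{coer}
There are a space $Y=Y_n$, with projection $P$, a number $M>0$, and a set $\cU\subset X\cap C(\R^N)$, bounded and open for the uniform norm, such that $\cU$ contains all solutions of \eqref{bvp} with $h=h_0$, and for every $u\in\cU$
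\begin{gather}
\tfrac12\langle A(u+v)-Au,v\rangle-\int_\Omega\big(f(x,u+v)-f(x,u)\big)v\,dx+M\|Pv\|_2^2\ge\int_\Omega\theta(v)\,dx,\label{m1}\\
H_u(v)+M\|Pv\|_2^2\ge\|v\|_2^2,\label{m2}
\end{gather}
for all $v\in X$ and all $v\in W_u$, respectively.
\end{lem}
\begin{proof}
The terms containing $f$ are bounded by $L\int\theta(v)\,dx$ and $L\|v\|_2^2$, respectively, with $L$ depending only on $f$. By Lemma \ref{comp}, the set of solutions is compact for the uniform norm.

Let $p>2$ and $\eps>0$. By \eqref{pa}, this set is covered by finitely many uniform balls, on each of which $\|v\|_2\le\eps\,Q_u(v)^{1/2}+\|\Pi v\|_2$ for some operator $\Pi$ of finite rank. Let $\cU$ be their union. For $n$ large, all the operators $\Pi(I-P)$ have norm at most $1/2$, so that
\[
\|v\|_2\le2\eps\,Q_u(v)^{1/2}+C_\eps\|Pv\|_2.
\]
By \eqref{w} we have $\langle A(u+v)-Au,v\rangle\ge c\,Q_u(v)$, with $c=c(p)$. Both inequalities follow on taking $\eps$ small and then $M$ large.

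Let $p\le2$, and let $\cU$ be a large uniform ball. By \eqref{w}, for $u\in\cU$ we have
\[
\langle A(u+v)-Au,v\rangle\ge c\int_{\R^{2N}}\theta(\D v)\,d\mu,\qquad Q_u(v)\ge c\int_{\R^{2N}}(\D v)^2\,d\mu.
\]
The function $\theta$ is comparable to the convex function $\sqrt{1+t^2}-1$, and $\theta(2t)\le4\theta(t)$. On each dyadic cube $K$ of side $r$ meeting $\Omega$, write $v(x)=\int\D v(x,y)\eta_K(y)\,dy+\int v\eta_K\,dy$ and apply Jensen's inequality. If $Y$ contains the corresponding functions $\eta_K$, we obtain
\[
\int_\Omega\theta(v)\,dx\le Cr^\sigma\int_{\R^{2N}}\theta(\D v)\,d\mu+C_r\|Pv\|_2^2.
\]
The same holds with $t^2$ in place of $\theta(t)$. It suffices to take $r$ small and then $M$ large.
\end{proof}

\noindent
For $h\in\cR$ and $y\in Y$, set
\[
\Psi_h(u,y)=\Phi_h(u)+\frac M2\|Pu-y\|_2^2,\qquad\varphi_h(y)=\min_{u\in X}\Psi_h(u,y).
\]
The minimum is attained because $f$ is bounded, and minimizers solve
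\begin{equation}\label{aux}
Au-f(x,u)+MPu=h+My.
\end{equation}
Let $\cO$ be the set of pairs $(h,y)\in\cR\times Y$ for which \eqref{aux} has a solution in $\cU$. By \eqref{m1}, this is then the only solution in $X$. We denote it by $U(h,y)$.

\begin{prop}\label{red}
The set $\cO$ is open, and $U$ is continuous with values in $X$ and in $L^\infty(\Omega)$. Moreover:
\begin{itemize}
\item[$(i)$] in $\cO$ we have $\nabla\varphi_h(y)=M(y-PU(h,y))$, and this map is Lipschitz in $y$;
\item[$(ii)$] for $h$ near $h_0$, all solutions of \eqref{bvp} belong to $\cU$, and $P$ maps them bijectively onto the critical points $y$ of $\varphi_h$ with $(h,y)\in\cO$;
\item[$(iii)$] at every point of $\cO$ the map $\nabla\varphi_h$ is differentiable, and the index and the nullity of $\varphi_h''(y)$ are $m(u)$ and $n(u)$, where $u=U(h,y)$;
\item[$(iv)$] if $p\ge2$, then $(h,y)\mapsto\varphi_h''(y)$ is continuous in $\cO$.
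\end{itemize}
\end{prop}
\begin{proof}
Let $(h_j,y_j)\to(h,y)\in\cO$, and let $u_j$ be corresponding solutions of \eqref{aux}. Testing with $u_j$ we see that they are bounded in $X$, so $(Au_j)$ is bounded in $L^\infty(\Omega)$. By Lemma \ref{comp} and uniqueness, $u_j\to U(h,y)$ uniformly and in $X$. This proves the first sentence.

The increment $\varphi_h(y')-\varphi_h(y)$ lies between the values of $\Psi_h(u,y')-\Psi_h(u,y)$ for $u=U(h,y')$ and for $u=U(h,y)$. This gives the formula in $(i)$. Since $\cU$ is bounded, \eqref{m1} yields
\begin{equation}\label{lip}
\|U(h,y')-U(h,y)\|_2\le C\|y'-y\|_2,
\end{equation}
and $(i)$ follows. Assertion $(ii)$ is a consequence of $(i)$ and Lemma \ref{comp}.

Fix $(h,y)\in\cO$ and $\xi\in Y$, and let $u=U(h,y)$. By \eqref{m2} there is a unique $v\in W_u$ with
\begin{equation}\label{lineq}
H_u(v,\phi)+M\int_\Omega(Pv)\phi\,dx=M\int_\Omega\xi\phi\,dx\qquad\text{for all }\phi\in W_u.
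\end{equation}
We write $v=V_u\xi$. We claim that $v_j\to V_u\xi$ in $L^2(\Omega)$ in each of the following situations:
\begin{itemize}
\item[(a)] $u_j=U(h,y+t_j\xi)$ with $0\ne t_j\to0$, and $v_j=(u_j-u)/t_j$;
\item[(b)] $p\ge2$, $u_j=U(h_j,y_j)$ with $(h_j,y_j)\to(h,y)$, and $v_j=V_{u_j}\xi$.
\end{itemize}
With the notation \eqref{w}, let $w_j=w(\D u,\D u_j)$ in case (a), and $w_j=(p-1)|\D u_j|^{p-2}$ in case (b). Then $w_j\to w_\infty:=(p-1)|\D u|^{p-2}$ pointwise in $[0,\infty]$. For all $\phi\in X$, and for $\phi=v_j$, we have
\begin{equation}\label{lj}
\int_{\R^{2N}}w_j\,\D v_j\,\D\phi\,d\mu=\int_\Omega(a_jv_j-MPv_j+M\xi)\phi\,dx,
\end{equation}
where $a_j\to\partial_tf(\cdot,u)$ uniformly. The sequence $(v_j)$ is bounded in $L^2(\Omega)$, by \eqref{lip} or \eqref{m2}. Hence $\sqrt{w_j}\,\D v_j$ is bounded in $L^2(\mu)$.

It follows that $(v_j)$ is relatively compact in $L^2(\Omega)$. For $p\le2$ this is because $w_j\ge c$, so that $(v_j)$ is bounded in $W^{\sigma/2,2}(\R^N)$. For $p>2$, note that $u$ solves \eqref{bvp} with the reaction $f(x,t)+M(y-Pu)(x)$, which satisfies {\bf (H)}. So the results of Section \ref{s3} apply to $u$. Since $w_j\ge c|\D u_j|^{p-2}$, estimate \eqref{pa} gives $\limsup_j\|v_j-\Pi_\Lambda v_j\|_2^2\le C\Lambda^{2-p}$ for all large $\Lambda$, and compactness follows.

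Along a subsequence, $v_j\to v$ in $L^2(\Omega)$ and a.e. By Fatou's lemma $v\in W_u$. Moreover $\sqrt{w_j}\,\D v_j\rightharpoonup\sqrt{w_\infty}\,\D v$ in $L^2(\mu)$ on the set $\{w_\infty<\infty\}$. We now pass to the limit in \eqref{lj}.

If $p\le2$, then $W_u\subset X$ by H\"older's inequality, and $w_j\le Cw_\infty$. Any $\phi\in W_u$ has $\D\phi=0$ a.e.\ on $\{w_\infty=\infty\}$, and $\sqrt{w_j}\,\D\phi\to\sqrt{w_\infty}\,\D\phi$ in $L^2(\mu)$ by dominated convergence. So $v$ solves \eqref{lineq}. If $p>2$, then $w_j\to w_\infty$ in $L^{p/(p-2)}(\mu)$, and the same strong convergence holds for $\phi\in C_c^\infty(\Omega)$. Thus $v$ satisfies \eqref{lineq} for such $\phi$, and then for all $\phi\in W_u$ by Theorem \ref{lin}$(ii)$. In both cases $v=V_u\xi$, and the claim is proved.

By (a), the Lipschitz map $\nabla\varphi_h$ has directional derivatives at $y$ which are linear in the direction. As $Y$ has finite dimension, it is differentiable, with $\varphi_h''(y)=M(I-PV_u)$. Now (b) gives $(iv)$.

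Finally, by \eqref{lineq}, for $v\in W_u$, $\xi\in Y$ and $v'=v-V_u\xi$ we have
\[
H_u(v)+M\|Pv-\xi\|_2^2=\big(H_u(v')+M\|Pv'\|_2^2\big)+\langle\varphi_h''(y)\xi,\xi\rangle.
\]
In the variables $(v,Pv-\xi)$, this form on $W_u\times Y$ is the direct sum of $H_u$ and a positive definite form. In the variables $(v',\xi)$, it is the direct sum of a positive definite form and $\varphi_h''(y)$. Hence indices and nullities agree.
\end{proof}

\noindent
We now drop the boundedness of $f$. To {\em truncate $f$ at level $R$} will mean to replace it with $f(x,\beta(t))$, where $\beta$ is smooth, $\beta'$ has compact support, and $\beta(t)=t$ for $|t|\le R$. This preserves {\bf (H)}.

\begin{thm}\label{local}
Assume {\bf (H)}, and let $u_0$ be a bounded solution of \eqref{bvp} with $h=h_0\in\cR$. Then $m(u_0)$ and $n(u_0)$ are finite, and the following hold.
\begin{itemize}
\item[$(i)$] If $u_0$ is nondegenerate, it is an isolated solution for the uniform norm. If also $p\ge2$, then for all $h$ near $h_0$ there is exactly one solution in a fixed uniform neighborhood of $u_0$. It depends continuously on $h$, and is nondegenerate with index $m(u_0)$.
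\item[$(ii)$] If \eqref{gc} holds and $u_0$ is nondegenerate, it is an isolated critical point in $X$, and $C_k(\Phi_{h_0},u_0)\cong\delta_{k,m(u_0)}\Z$. If also $m(u_0)=0$, it is a strict local minimizer in $X$.
\item[$(iii)$] If \eqref{gc} holds, $p\ge2$, and $u_0$ is an isolated critical point, then $C_k(\Phi_{h_0},u_0)=0$ unless $m(u_0)\le k\le m(u_0)+n(u_0)$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\tilde f$ be a truncation of $f$ at level $\|u_0\|_\infty+3$. We apply Proposition \ref{red} to $\tilde f$, and set $y_0=Pu_0$. Index and nullity are at most $\dim Y$. A zero of $\nabla\varphi_{h_0}$ with invertible derivative is isolated. For $p\ge2$ the implicit function theorem applies, by Proposition \ref{red}$(iv)$. This proves $(i)$.

Assume \eqref{gc}. We omit $h_0$ from the notation, and let $\Phi$ and $\Psi$ be defined by means of the original $f$. For $y$ near $y_0$ the function $u=U(y)$ satisfies $\|u\|_\infty\le\|u_0\|_\infty+1$. So it solves \eqref{aux} with the original $f$, and $\Psi(u,y)=\varphi(y)$. We claim that there is $\eps>0$, independent of $y$, such that
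\begin{equation}\label{ray}
\langle\partial_u\Psi(U(y)+v,y),v\rangle>0\qquad\text{for }0<\|v\|\le\eps.
\end{equation}
Since $|(f-\tilde f)(x,u+v)\,v|\le C|v|^q\,{\bf 1}_{\{|v|>2\}}$, by \eqref{m1} the left hand side is at least
\[
\int_\Omega\theta(v)\,dx+\tfrac12\langle A(u+v)-Au,v\rangle-C\int_{\{|v|>2\}}|v|^q\,dx.
\]
If $|v(x)|>2$, the set $E=\{|v|>|v(x)|/2\}$ has measure at most $(2\|v\|_q/|v(x)|)^q$, and $|\D v(x,\cdot)|\ge|v(x)|/2>1$ outside $E$. By \eqref{w}, the boundedness of $u$ and \eqref{ker},
\[
\langle A(u+v)-Au,v\rangle\ge c\int_{\{|\D v|\ge1\}}|\D v|^p\,d\mu\ge c\,\|v\|_q^{-q\sigma/N}\int_{\{|v|>2\}}|v|^{p+q\sigma/N}\,dx.
\]
By \eqref{gc} we have $p+q\sigma/N\ge q$ and $\|v\|_q\le C\|v\|$. This gives \eqref{ray}.

Consequently $t\mapsto\Psi(U(y)+tv,y)$ is strictly increasing in $[0,1]$. Since $\Phi(u)=\Psi(u,Pu)$, for $u$ near $u_0$ in $X$ we get $\Phi(u)\ge\varphi(Pu)$, with equality only if $u=U(Pu)$. Also by \eqref{ray}, every critical point $u$ of $\Phi$ near $u_0$ equals $U(Pu)$. Thus $u_0$ is an isolated critical point of $\Phi$ exactly when $y_0$ is one of $\varphi$, and it is a strict local minimizer if $y_0$ is.

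We use $(v,y)$ as local coordinates for the point $(U(y)+v,y)$. The homotopy $(v,y)\mapsto(tv,y)$ preserves the set $\{\Psi\le\Phi(u_0)\}$. It also preserves this set with $(0,y_0)$ removed, because $\Psi(u_0+v,y_0)>\Phi(u_0)$ for small $v\ne0$. So $C_k(\Psi,(u_0,y_0))\cong C_k(\varphi,y_0)$. The same argument in the coordinates $(u,y-Pu)$, contracting the second one, gives $C_k(\Psi,(u_0,y_0))\cong C_k(\Phi,u_0)$. Therefore
\[
C_k(\Phi,u_0)\cong C_k(\varphi,y_0).
\]

If $\varphi''(y_0)$ is invertible, then $y_0$ is the only critical point, in a fixed ball, of every convex combination of $\varphi$ and its second order Taylor polynomial at $y_0$. Critical groups are invariant under such a homotopy \cite{CH}, and $(ii)$ follows. If $p\ge2$, then $\varphi$ is of class $C^2$. The critical groups of a $C^2$ function at an isolated critical point of index $m$ and nullity $n$ vanish in degrees outside $[m,m+n]$, by the shifting theorem \cite[Chapter 8]{MW}. This is $(iii)$.
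\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cG_R$ be the set of those $h\in\cR$ for which all solutions with $\|u\|_\infty\le R$ are nondegenerate, and let $\cG=\bigcap_{R\in\N}\cG_R$. By Lemma \ref{comp} and Theorem \ref{local}, assertions $(i)$--$(iii)$ hold for $h\in\cG_R$.

We give the compact space $T=[-1,1]^\N$ the product of the uniform probability measures, and we prove that for every $h\in\cR$
\begin{equation}\label{as}
h_t:=h+\sum_{j}t_j\zeta_j\in\cG\qquad\text{for almost every }t\in T.
\end{equation}
The series defines a smooth function, so $h_t\in\cR$, and $t\mapsto h_t$ is continuous. Since $\cR$ is dense and neighborhoods of $0$ in $T$ have positive measure, \eqref{as} implies that $\cG$ is dense.

Fix $R$ and truncate $f$ at level $R+1$. It suffices to show that the set $T_{\rm deg}$ of those $t$ for which the truncated problem has a degenerate solution is null near each $t^0\in T$. We apply Proposition \ref{red} with $h_0=h_{t^0}$, obtaining a space $Y=Y_n$. Near $t^0$, the set $T_{\rm deg}$ is the projection of the Borel set
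\[
\big\{(t,y):\ (h_t,y)\in\cO,\ \nabla\varphi_{h_t}(y)=0,\ \det\varphi''_{h_t}(y)=0\big\},
\]
so it is measurable. Write $h_t=h'+\zeta$, where $\zeta=\sum_{j\le n}t_j\zeta_j$ and $h'\in\cR$ depends only on $(t_j)_{j>n}$. Let $u\in\cU$ be a degenerate solution for $h_t$. Then $u$ solves \eqref{aux} with data $h'$ and $y=Pu+\zeta/M$. Hence
\[
(h',y)\in\cO,\qquad\nabla\varphi_{h'}(y)=\zeta,\qquad\det\varphi_{h'}''(y)=0.
\]
For fixed $h'$, the area formula for the Lipschitz map $\nabla\varphi_{h'}$ shows that such $\zeta$ form a null subset of $Y$. Fubini's theorem now gives \eqref{as}.

Let finally $p\ge2$. We show that $\cG_R$ is open. Otherwise there are data $h_j\to h_0\in\cG_R$ with degenerate solutions $u_j$, $\|u_j\|_\infty\le R$. By Lemma \ref{comp} we may assume that they converge to a solution $u$ for $h_0$, with $\|u\|_\infty\le R$. By Proposition \ref{red} we have $\det\varphi''_{h_j}(Pu_j)=0$ for large $j$, and therefore $\det\varphi_{h_0}''(Pu)=0$. So $u$ is degenerate, a contradiction.
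\end{proof}

\section{Applications}\label{s5}

\noindent
In this section $\cG$ is the set just constructed. We first return to local minimizers. For generic data, the equivalence of \cite{IMS,IMS3} extends to a much weaker notion: it is enough to check minimality along one smooth direction at a time. Let $\delta(x)={\rm dist}(x,\R^N\setminus\Omega)$.

\begin{thm}\label{minim}
Let $p\ge2$, assume {\bf (H)} and \eqref{gc}, and let $h\in\cG$. For a bounded solution $u$ of \eqref{bvp}, the following are equivalent:
\begin{itemize}
\item[$(i)$] $u$ is a strict local minimizer of $\Phi_h$ in $X$;
\item[$(ii)$] for some $\rho>0$, we have $\Phi_h(u+v)\ge\Phi_h(u)$ whenever $v\in X$ and $|v|\le\rho\,\delta^s$;
\item[$(iii)$] for each $\phi\in C_c^\infty(\Omega)$, the function $t\mapsto\Phi_h(u+t\phi)$ has a local minimum at $0$;
\item[$(iv)$] $H_u(\phi)\ge0$ for all $\phi\in C_c^\infty(\Omega)$.
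\end{itemize}
\end{thm}
\begin{proof}
That $(i)$ implies $(ii)$ is seen as in \cite{IMS}. If $v_j\to0$ uniformly and $\Phi_h(u+v_j)<\Phi_h(u)$, then $\limsup_j\|u+v_j\|\le\|u\|$, so $v_j\to0$ in $X$ by uniform convexity, against $(i)$. Clearly $(ii)$ implies $(iii)$. The second derivative at $0$ of the function in $(iii)$ is $H_u(\phi)$, so $(iii)$ implies $(iv)$. Finally, $C_c^\infty(\Omega)$ is dense in $W_u$, by Theorem \ref{lin} if $p>2$ and because $W_u=X$ if $p=2$. So $(iv)$ gives $m(u)=0$, and $(i)$ follows from Theorem \ref{local}$(ii)$.
\end{proof}

\noindent
Next we count the solutions of coercive problems. Let $\lambda_1$ be the infimum of $\|u\|^p/\|u\|_p^p$ on $X\setminus\{0\}$.

\begin{thm}\label{morse}
Let $p>1$. Assume {\bf (H)}, condition \eqref{gc} with $q(N-sp)<Np$, and
\[
\limsup_{|t|\to\infty}\frac{f(x,t)}{|t|^{p-2}t}<\lambda_1\qquad\text{uniformly in }\Ob.
\]
For $h\in\cG$, problem \eqref{bvp} has a finite, odd number of solutions. The numbers $c_k(h)$ of solutions with Morse index $k$ satisfy
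\begin{equation}\label{mr}
\sum_{k\ge0}c_k(h)\,t^k=1+(1+t)\,\mathcal Q(t),
\end{equation}
where $\mathcal Q$ is a polynomial with nonnegative integer coefficients. If $p\ge2$, then $\cG$ is open and dense, and the functions $c_k$ are locally constant in $\cG$.
\end{thm}
\begin{proof}
Let $h$ range in a bounded set. Testing \eqref{bvp} with $u$ bounds all solutions in $X$. Next test with $(u-R)_+$, $R\ge1$, and retain only the pairs with $u(x)>R$ and $u(y)\le R/2$. By \eqref{ker},
\[
c\,|\{u>R/2\}|^{-\sigma/N}\int_\Omega u_+^{p-1}(u-R)_+\,dx\le C\int_\Omega u_+^{p-1}(u-R)_+\,dx.
\]
Since $|\{u>R/2\}|\le CR^{-p}$, we get $u\le R$ for some large $R$ independent of $u$. Likewise $u\ge-R$.

So, for $h\in\cG$, Theorem \ref{main} applies to all solutions. The functional $\Phi_h$ is coercive and, the growth being subcritical, it satisfies the Palais--Smale condition (see \cite{ILPS}). Then \eqref{mr} is the Morse relation \cite{Ch} for a functional bounded from below, and $t=1$ gives the parity. If $p\ge2$, the a priori bound shows that $\cG$ coincides locally with one of the open sets $\cG_R$. The last assertion follows from Theorem \ref{local}$(i)$ and Lemma \ref{comp}.
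\end{proof}

\noindent
In particular, for $h\in\cG$ a solution of index $k\ge1$ is always accompanied by one of index $k-1$ or $k+1$, and the solution is unique exactly when every solution has index zero.

\section{Final comments and open questions}\label{s6}

\noindent
For $p>2$ our results say nothing about a prescribed smooth datum, such as $h=0$. Proposition \ref{sharp} shows that Theorem \ref{lin} can fail above the threshold \eqref{alpha}. It does not show that generic finiteness fails there, and we do not know whether Theorem \ref{main}$(i)$ holds for generic $h\in C^\infty(\Ob)$.

For $1<p<2$ no roughness is needed, and \eqref{as} applies to smooth data as well. However, we have only shown that the reduced energy is twice differentiable at every point, not that it is of class $C^2$. For this reason the openness of $\cG_R$, and assertion $(iii)$ of Theorem \ref{local}, remain open in the singular case.

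Finally, hypothesis {\bf (H)} excludes reactions which behave like $|t|^{r-2}t$ near the origin with $1<r<2$, such as those of \cite[Theorem 5.2]{IMS}. To include them one would have to control the weight $|u|^{r-2}$ near the nodal set of every solution.

\end{document}
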